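\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Freezing Galton-Watson Trees]{Freezing Galton-Watson Trees and the
Endogeny Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We open the nodes of a Galton-Watson tree at random times and stop the
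growth of a cluster once it is infinite. This is the frozen percolation of
Aldous (2000), who asked whether the process is a function of its clocks.
R\'ath, Swart and Terpai (2021) gave a negative answer on the tree of degree
three. We show that the answer is negative on every super-critical
Galton-Watson tree, with no moment condition. This covers the regular trees
of all degrees and the Poisson weighted infinite tree. We also find what the
clocks do determine. Given the tree and the clocks, the law of the freezing
time of the root is equivalent to its unconditional law restricted to the
times after the ascension time. The analogous statement holds when the
history up to any fixed time is given as well. The same method shows that
the stationary forest fire on the oriented Poisson tree is not a function of
its edge arrival times.
\end{abstract}

\maketitle

\section{Introduction}

Aldous and Pitman \cite{AP98} obtained an increasing tree-valued Markov
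process by opening the edges of a Galton-Watson tree at independent uniform
times. Abraham, Delmas and He \cite{ADH12} put the clocks on the nodes, with
a law depending on the number of children, and extended the theory from
Poisson to general offspring distributions. Both papers describe the cluster
of the root up to its ascension time $A$, the time at which it becomes
infinite.

Aldous \cite{Al00} proposed to stop the growth of every cluster when it
becomes infinite. He constructed this frozen percolation on the tree of
degree three, and showed that its finite clusters remain critical at all
times after the critical one. The rule is circular: the state of an edge
depends on infinite paths, and the edges of these paths obey the same rule.
His construction therefore relies on Kolmogorov's extension theorem, and he
asked whether the result is a measurable function of the clocks. This
property is called \emph{endogeny} by Aldous and Bandyopadhyay \cite{AB05}.

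Bandyopadhyay \cite{Ba06} proved that the tail $\sigma$-field of the process
is trivial. R\'ath, Swart and Terpai \cite{RST21} then proved that the
process is not endogenous. They pass to a scale invariant binary tree, on
which the law of two copies of the process can be found from an ordinary
differential equation. R\'ath, Swart and Sz\H{o}ke \cite{RSS22} showed on
the same tree that the question is delicate: if freezing is allowed only
along a geometric sequence of times, endogeny holds or fails according to
the ratio of the sequence. As far as we know, the question has remained open
on the regular trees of degree at least four and on general Galton-Watson
trees. We settle it for all of them.

We begin with the freezing procedure. Each node $\nu$ has a number $k_\nu$
of children and a clock $\xi_\nu\in[0,\bar u]$. The pairs $(k_\nu,\xi_\nu)$
are independent copies of a pair $(k,\xi)$, about which we assume only that
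\begin{equation}\label{eq:H}
\xi\text{ has no atom in }(0,\bar u],\qquad
\E[k\,;\,\xi=0]\le 1<\E[k]\le\infty .
\end{equation}
The clock may depend on $k$, so that the prunings of \cite{AP98} and
\cite{ADH12} are both included. The node $\nu$ opens at time $\xi_\nu$,
unless one of its children is by then the origin of an infinite open line of
descent. In that case $\nu$ stays closed forever. The \emph{freezing time}
$X_\nu$ is the time at which $\nu$ becomes the origin of such a line. It
satisfies
\begin{equation}\label{eq:rec}
X_\nu=\begin{cases}Y_\nu&\text{if }Y_\nu>\xi_\nu,\\
\infty&\text{if }Y_\nu\le\xi_\nu,\end{cases}
\qquad\text{where}\quad Y_\nu=\min_{1\le i\le k_\nu}X_{\nu i}.
\end{equation}
Up to equality in law, there is exactly one such process in which the
subtrees of a given generation are independent copies of the whole
(Proposition \ref{prop:exist}). Let $X$ be the freezing time of the root and
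let $\mu$ be its law.

Our main result is Theorem \ref{thm:main}. It says that, almost surely,
\begin{equation}\label{eq:intro1}
\P(X\in\cdot\mid\text{tree and clocks})\quad\text{is equivalent to}\quad
\mu(\,\cdot\,\cap[A,\infty]),
\end{equation}
where two measures are equivalent if they have the same null sets. Endogeny
would mean that this conditional law is a Dirac mass. In fact, up to null
sets, the clocks impose nothing on $X$ beyond the obvious inequality
$X\ge A$.

The missing randomness does not all enter at the critical time. Let $\F_s$
be generated by the tree, by all the clocks, past and future, and by all the
freezing that has occurred up to time $s$. Then \eqref{eq:intro1} has an
analogue given $\F_s$, and
\begin{equation}\label{eq:intro2}
\E\bigl[\Var(\ind_{\{X\le t\}}\mid\F_s)\bigr]\ge\kappa\,\P(s<X\le t),
\qquad 0\le s\le t\le\bar u ,
\end{equation}
where $\kappa>0$ does not depend on the law of $(k,\xi)$. So a fixed
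proportion of the freezing in any time interval, however short, cannot be
predicted. To our knowledge, \eqref{eq:intro1} is new even for the binary
tree. Bond frozen percolation on unoriented trees, which is the setting of
\cite{Al00}, is treated in Corollary \ref{cor:bond}.

Crane \cite{Cr18} raised the same question for a stationary forest fire on
an infinite tree, which he introduced in connection with the mean field
model of R\'ath and T\'oth \cite{RT09}. There, infinite clusters burn and
grow again. We answer the oriented form of his question in Theorem
\ref{thm:fire}: given all the edge arrival times, the next burning time of
the root has an absolutely continuous law.

As in \cite{AB05} and \cite{RST21}, we study two copies $X,X'$ driven by the
same clocks, but we do not solve the equation for their joint law.
Criticality and the convexity of generating functions show that, when $X'$
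is later than $X$, the delay has a tail of order at least $1/h$. By
symmetry, each copy is the later one half of the time. Measure time so that
$\P(X\le x)=x$, and set $d(x)=\P(X\le x<X')$. These two facts give
inequality \eqref{eq:key} below. Since $1/h$ is not integrable at $0$, this
inequality has no small positive solution. The proof of the following lemma
is given in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:key}
Let $d$ be a $1$-Lipschitz function on $[0,m]$, with $d(0)=0$ and $d>0$ on
$(0,m]$. Suppose that
\begin{equation}\label{eq:key}
d(z)\ge\int_0^z\frac{1+d'(x)}{2}\,\frac{d(x)}{d(x)+z-x}\,dx,
\qquad 0<z\le m .
\end{equation}
Then $d(z)\ge\kappa z$ on $[0,m]$, where $\kappa=e^{-16}/8$.
\end{lemma}

To make $d$ positive, we separate the two copies by a small noise. The bound
of the lemma does not depend on the noise, so it survives when the noise is
removed.

Section \ref{sec:trees} sets up the notation and constructs the frozen
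process. Section \ref{sec:pairs} studies pairs of copies. The main theorem
is proved in Section \ref{sec:main}, and the forest fire is the subject of
Section \ref{sec:fire}. Lemma \ref{lem:key} is proved last.

\section{Trees and Freezing}\label{sec:trees}

\subsection{Marked Trees}

Nodes are labelled by the words of $\mathcal W=\bigcup_{n\ge0}(\N^*)^n$. The
root is the empty word $\emptyset$, and the generation of $\nu$ is its
length $|\nu|$. We omit the index $\emptyset$ from variables attached to the
root. The minimum and the infimum of the empty set are $\infty$.

Let $(k_\nu,\xi_\nu)$, $\nu\in\mathcal W$, be i.i.d.\ marks in
$\N\times[0,\bar u]$ satisfying \eqref{eq:H}, with $\bar u<\infty$. The
children of $\nu$ are $\nu1,\dots,\nu k_\nu$. A \emph{line} is a sequence of
nodes, each of which is a child of the previous one. The root and its
descendants form a Galton-Watson tree $\G$, and the nodes outside $\G$ have
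no influence on the root. Let $\G(t)$ be the set of nodes of $\G$ whose
strict ancestors all have clocks at most $t$. The \emph{ascension time} is
\[
A=\inf\{t\in[0,\bar u]:\ \#\G(t)=\infty\}.
\]
For $t\in[0,\bar u]$ and $x\in[0,1]$ we set
\[
g_t(x)=\E[x^k\,;\,\xi\le t],\qquad F(t)=\max\{x\in[0,1]:\ g_t'(x)\le1\}.
\]

\begin{lemma}\label{lem:F}
The function $F$ is continuous and non-increasing, with $F(0)=1$ and
$1/2\le F(\bar u)<1$. We have $g_t'<1$ on $[0,F(t))$. Let
$t_c=\max\{t:F(t)=1\}$. For $t>t_c$, the function $g_t'$ is convex and
strictly increasing, and $g_t'(F(t))=1$.
\end{lemma}

\begin{proof}
The function $g_t'(x)=\E[kx^{k-1};\xi\le t]$ is non-decreasing in both
variables, and it is jointly continuous on $[0,\bar u]\times[0,1)$. In $x$
it is a power series with non-negative coefficients, hence convex, and
either constant or strictly increasing. Moreover $g_t'(0)\le\P(k=1)<1$. So
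for $x<1$ we have $F(t)>x$ if and only if $g'_t(x)<1$, and $F(t)<x$ if and
only if $g_t'(x)>1$. Both conditions are open in $t$, so $F$ is continuous.
The bound $F\ge1/2$ follows from $k2^{1-k}\le1$. The other claims follow
from these remarks and \eqref{eq:H}.
\end{proof}

Let $\mu$ be the law on $[0,\bar u]\cup\{\infty\}$ given by
$\mu((t,\infty])=F(t)$. It gives no mass to $[0,t_c]$, and its only atom is
$\infty$.

\subsection{Recursive Tree Processes}\label{sec:rtp}

We recall the framework of \cite{AB05}, which will also serve in Section
\ref{sec:fire}. Let $(\omega_\nu)$ be i.i.d.\ marks in a Polish space and
let $\Psi$ be a measurable map with values in $[0,\infty]$. A
\emph{recursive tree process} with law $\rho$ is a family $(X_\nu)$ such
that
\begin{itemize}
\item $X_\nu=\Psi(\omega_\nu,X_{\nu1},X_{\nu2},\dots)$ for every $\nu$;
\item for every $n$, the variables $X_\nu$ with $|\nu|=n$ are i.i.d.\ with
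law $\rho$, and are independent of the marks of the earlier generations.
\end{itemize}
By Kolmogorov's theorem, such a process exists as soon as $\rho$ is
invariant, meaning that i.i.d.\ inputs with law $\rho$ give an output with
law $\rho$. The joint law of the marks and the process is determined by
$\rho$. The subtrees of a given generation, with their marks and values, are
independent copies of the whole.

Let $Q_\nu$ be the conditional law of $X_\nu$ given all the marks. It
depends only on the marks in the subtree of $\nu$. Given the marks, the
variables $X_{\nu1},X_{\nu2},\dots$ are independent. The process is
\emph{endogenous} if $Q$ is almost surely a Dirac mass.

\subsection{Freezing at Nodes}

Given a set $O$ of nodes, let $X_\nu$ be the infimum of the
$t\in[0,\bar u]$ for which some infinite line starting at $\nu$ lies in $O$
and has all its clocks at most $t$. Set $Y_\nu=\min_{i\le k_\nu}X_{\nu i}$.
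We call $O$ a \emph{frozen percolation} if $O=\{\nu:\xi_\nu<Y_\nu\}$. In
that case \eqref{eq:rec} holds. A random frozen percolation is
\emph{recursive} if $(X_\nu)$ is a recursive tree process for
\eqref{eq:rec}.

The construction in the next proposition is that of \cite{Al00}; see also
\cite{RST21} for the binary case.

\begin{proposition}\label{prop:exist}
There is a recursive frozen percolation, and it is unique in law. Its
freezing times have law $\mu$.
\end{proposition}

\begin{proof}
Consider any recursive tree process for \eqref{eq:rec}, and set
$H(t)=\P(X>t)$. Say that $\nu$ is open at time $t$ if $\xi_\nu\le t$ and
$\xi_\nu<Y_\nu$. Let $C(t)$ be the set of nodes of $\G$ whose strict
ancestors are all open at time $t$. The root is open at time $t$ and has
$X>t$ if and only if $\xi\le t$ and $X_i>t$ for all $i\le k$. Therefore,
given $X>t$, the tree $C(t)$ is a Galton-Watson tree in which a node has
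$j\ge1$ children with probability
\begin{equation}\label{eq:cluster}
\P(k=j,\ \xi\le t)\,H(t)^{j-1}.
\end{equation}
Since $\P(k=1)<1$, this tree is almost surely finite if and only if
$g_t'(H(t))\le1$, that is, $H(t)\le F(t)$. We also note that, when $H$ is
continuous,
\begin{equation}\label{eq:rde}
\P(\xi<Y\le t)=-\int_0^t g_s'(H(s))\,dH(s).
\end{equation}

By \eqref{eq:rde} and Lemma \ref{lem:F}, the law $\mu$ is invariant. Take
the corresponding process, set $O=\{\nu:\xi_\nu<Y_\nu\}$, and let
$\hat X_\nu$ be the times defined from $O$. If $X_\nu<\infty$, then by
following children of minimal value we find an infinite line in $O$ with
clocks smaller than $X_\nu$. So $\hat X_\nu\le X_\nu$. The reverse
inequality holds almost surely, because $C(t)$ is finite on $\{X>t\}$ for
all rational $t$ and for $t=\bar u$. This proves existence.

Conversely, for a recursive frozen percolation $C(t)$ is finite on
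$\{X>t\}$, so $H\le F$. We have $H(0)=1$ because $X>\xi$. For $t>0$,
\[
H(t-)-H(t)=\P(\xi<t=Y)=g_t(H(t-))-g_t(H(t)).
\]
Since $H(t-)\le F(t)$ and $g_t'<1$ on $[0,F(t))$, this forces $H$ to be
continuous. By \eqref{eq:rde}, $H$ is then constant on each component of
$\{H<F\}$. As $H=F$ at the left end of such a component and $F$ is
non-increasing, there is no such component.
\end{proof}

\begin{example}\label{ex:ADH} (Pruning at nodes)\\
Let $p$ be a critical offspring distribution with $p_1<1$ and generating
function $g$. Suppose that $\sum_{j\ge1}\bar u^{j-1}p_j\le1$ for some
$\bar u>1$. The process of \cite{ADH12} is obtained by taking
$\P(k=j,\xi\le t)=t^{j-1}p_j$ for $j\ge1$. Then $g_t'(x)=g'(tx)$, so
$F(t)=1/t$ on $[1,\bar u]$, whatever $p$ is. By \eqref{eq:cluster}, at every
time $t\ge1$ the cluster of the root, given that it is not frozen, is a
Galton-Watson tree with offspring distribution exactly $p$.
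\end{example}

\section{Two Copies with the Same Clocks}\label{sec:pairs}

\subsection{Couplings with a small noise}

In this subsection we consider any recursive tree process whose law $\mu$
has no finite atom. Let $\CC$ be the set of symmetric laws on $[0,\infty]^2$
with both marginals equal to $\mu$. It is convex and weakly compact. For
$\Lambda\in\CC$, take i.i.d.\ pairs $(X_i,X_i')$ with law $\Lambda$ and one
independent mark $\omega$. We write $\T\Lambda\in\CC$ for the law of
\[
\bigl(\Psi(\omega,X_1,X_2,\dots),\ \Psi(\omega,X'_1,X'_2,\dots)\bigr).
\]
The \emph{discrepancy} of $\Lambda$ is
$D_\Lambda(t)=\Lambda([0,t]\times(t,\infty])$. For each finite $t$ it is
continuous in $\Lambda$, and
\begin{equation}\label{eq:lip}
|D_\Lambda(t)-D_\Lambda(s)|\le\mu((s,t]),\qquad s\le t.
\end{equation}

Take two copies of the process which are independent given the marks. Their
values at the root have law $\Lambda_*=\E[Q\otimes Q]$, and the recursion at
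the root shows that $\T\Lambda_*=\Lambda_*$. The discrepancy of $\Lambda_*$
is
\[
D_*(t)=\E\bigl[Q([0,t])\,(1-Q([0,t]))\bigr].
\]

\begin{lemma}\label{lem:noise}
Let $\Lambda^0\in\CC$. For every $\eps\in(0,1)$, the equation
\begin{equation}\label{eq:fix}
\Lambda=\eps\Lambda^0+(1-\eps)\T\Lambda
\end{equation}
has a solution $\Lambda_\eps\in\CC$. Every limit point $\Lambda$ of
$\Lambda_\eps$ as $\eps\to0$ satisfies $D_\Lambda\le2D_*$.
\end{lemma}

\begin{proof}
We first check that $\T$ is continuous. The joint law of
$(\omega,(X_i),(X_i'))$ depends continuously on $\Lambda$. The common law of
$(\omega,(X_i))$ and $(\omega,(X_i'))$ does not depend on $\Lambda$. For
bounded continuous $\phi$ and $\phi'$, we can approximate $\phi\circ\Psi$
and $\phi'\circ\Psi$ by bounded continuous functions in $L^2$ of this fixed
law. Hence $\int\phi\otimes\phi'\,d\T\Lambda$ is a uniform limit of
continuous functions of $\Lambda$.

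The Schauder-Tychonoff theorem now gives $\Lambda_\eps$, and a limit point
$\Lambda$ satisfies $\T\Lambda=\Lambda$. By Kolmogorov's theorem there are
two recursive tree processes with the same marks whose values $(X,X')$ at
the root have law $\Lambda$. Given the marks, each of the events $\{X\le
t\}$ and $\{X'\le t\}$ has probability $p=Q([0,t])$. So $\{X\le t<X'\}$ has
conditional probability at most $p\wedge(1-p)\le2p(1-p)$.
\end{proof}

\subsection{The delay between the two copies}

We return to frozen percolation. Since $\mu(\{\infty\})\ge1/2$, there is a
coupling in $\CC$ under which the two coordinates are never both finite. We
take this coupling as $\Lambda^0$. When $(X,X')$ has law $\Lambda$, we write
\[
\pi_s(t)=\P(X'>t\mid X=s)
\]
for a regular version of the conditional tail.

\begin{proposition}\label{prop:delay}
Let $\eps\in[0,1)$ and let $\Lambda\in\CC$ solve \eqref{eq:fix}. Suppose
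that $D=D_\Lambda$ is positive on $(t_c,\bar u]$.
\begin{itemize}
\item[(i)] We have $\P(X=X'<\infty)=0$.
\item[(ii)] For $\mu$-almost every $s\le\bar u$ and all $t\in[s,\bar u]$,
\begin{equation}\label{eq:delay}
\pi_s(t)\ge\pi_s(s)\,\frac{D(s)}{D(s)+F(s)-F(t)}\cdot
\end{equation}
\item[(iii)] We have $D(t)\ge\kappa\,(1-F(t))$ for all $t\in[0,\bar u]$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $S(s,t)=\P(X>s,X'>t)$. This function is continuous, and
$S(s,s)=F(s)-D(s)$. Take i.i.d.\ inputs $(X_i,X'_i)$ with law $\Lambda$ and
an independent mark $(k,\xi)$. Let $Y$ and $Y'$ be the two minima in
\eqref{eq:rec}. As $\mu$ has no finite atom, finite values carried by
different children are almost surely different.

(i) Let $n(s)\mu(ds)=\P(X=X'\in ds)$ for $s\le\bar u$. The two outputs both
equal $s$ when $\xi<s$, one child carries $(s,s)$, and both values of every
other child exceed $s$. Thus, for $\mu$-almost every $s$,
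\[
n(s)=(1-\eps)\,g_s'\bigl(F(s)-D(s)\bigr)\,n(s).
\]
For $s>t_c$ the factor in front of $n(s)$ is less than $1$, so $n=0$.

(ii) Let $s\le t\le\bar u$. The first output equals $s$ when $\xi<Y=s$. On
this event the second output exceeds $t$ in two disjoint cases, $Y'>t$ and
$Y'\le\xi$. For the first case, summing over the child which realizes $Y$
gives
\[
\P(Y\in ds,\ \xi<s,\ Y'>t)=g_s'(S(s,t))\,\pi_s(t)\,\mu(ds).
\]
The second case does not involve $t$, and we write
$\P(Y\in ds,\ Y'\le\xi<s)=c(s)\mu(ds)$. Under $\Lambda^0$, the second
coordinate is infinite whenever the first is finite. So \eqref{eq:fix} gives
\begin{equation}\label{eq:const}
\bigl[1-(1-\eps)g_s'(S(s,t))\bigr]\,\pi_s(t)=\eps+(1-\eps)c(s).
\end{equation}
For each $t$ this holds for $\mu$-almost every $s\le t$. By right-continuity
in $t$, for $\mu$-almost every $s$ it holds for all $t\in[s,\bar u]$.

Fix such an $s>t_c$, and set $L(y)=1-(1-\eps)g_s'(F(s)-y)$ for
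$0\le y\le F(s)$. By Lemma \ref{lem:F}, $L$ is concave and strictly
increasing, and $L(0)=\eps\ge0$. Hence $L(y)/y$ is non-increasing. The
bracket in \eqref{eq:const} equals $L(y_t)$, where $y_t=\P(X>s,X'\le t)$. By
symmetry $y_s=D(s)$, and
\[
D(s)\le y_t\le D(s)+F(s)-F(t).
\]
The right side of \eqref{eq:const} does not depend on $t$, so
\[
\pi_s(t)=\pi_s(s)\,\frac{L(y_s)}{L(y_t)}\ge\pi_s(s)\,\frac{y_s}{y_t},
\]
which gives \eqref{eq:delay}.

(iii) By (i) and symmetry, $1-F(t)=2\,\P(X<X'\le t)+D(t)$. Consequently
\begin{equation}\label{eq:half}
\int_{[0,t]}\pi_s(s)\,\mu(ds)=\P(X<X'\le t)+D(t)=\frac{1-F(t)+D(t)}{2}\cdot
\end{equation}
By \eqref{eq:lip} we can write $D(t)=d(1-F(t))$, where $d$ is $1$-Lipschitz
on $[0,1-F(\bar u)]$, vanishes at $0$ and is positive elsewhere. By
\eqref{eq:half}, the image of $\pi_s(s)\mu(ds)$ under $s\mapsto1-F(s)$ is
$\frac12(1+d'(x))\,dx$. Now $D(t)=\int_{[0,t]}\pi_s(t)\mu(ds)$, so
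integrating \eqref{eq:delay} gives \eqref{eq:key}. We conclude by Lemma
\ref{lem:key}.
\end{proof}

\begin{corollary}\label{cor:star}
The three conclusions of Proposition \ref{prop:delay} hold for $\Lambda_*$.
In particular $D_*\ge\kappa(1-F)$ on $[0,\bar u]$.
\end{corollary}

\begin{proof}
For $\eps>0$ we have $D_{\Lambda_\eps}\ge\eps(1-F)$. So the proposition
applies to $\Lambda_\eps$, and $D_{\Lambda_\eps}\ge\kappa(1-F)$. By Lemma
\ref{lem:noise}, $D_*\ge\kappa(1-F)/2$, which is positive on
$(t_c,\bar u]$. We may therefore apply the proposition to $\Lambda_*$, with
$\eps=0$.
\end{proof}

\section{The Freezing Time and Its Conditional Law}\label{sec:main}

Let $\F_s$ be the $\sigma$-field generated by $\G$ and by the variables
$\xi_\nu$ and $X_\nu\ind_{\{X_\nu\le s\}}$, $\nu\in\G$. Say that $\nu$ is
\emph{alive} at time $s$ if $k_\nu\ge1$ and $Y_\nu>s$. On $\{X>s\}$, let
$\G^s$ be the tree of the nodes of $\G$ whose strict ancestors are all alive
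at time $s$, and let $A_s$ be its ascension time. This is the time at which
the cluster of the root would become infinite if freezing were switched off
at time $s$. It is $\F_s$-measurable, and $A_0=A$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}, and let $s\ge0$ be such that $F(s)>F(\bar u)$. Almost
surely on $\{X>s\}$, the conditional law of $X$ given $\F_s$ is equivalent
to the restriction of $\mu$ to $[A_s,\infty]$. Moreover,
\[
\E\bigl[\Var(\ind_{\{X\le t\}}\mid\F_s)\bigr]\ge\kappa\,\bigl(F(s)-F(t)\bigr),
\qquad s\le t\le\bar u .
\]
In particular, frozen percolation is not endogenous.
\end{theorem}

The proof uses two lemmas. The first one is the classical $L^2$ criterion
for absolute continuity.

\begin{lemma}\label{lem:L2}
Let $R$ be a random finite measure on $\R$ such that
$\E[R\otimes R(|x-x'|\le h)]=O(h)$ as $h\to0$. Then $R$ is almost surely
absolutely continuous.
\end{lemma}

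\begin{proof}
The function $r_h(x)=R((x,x+h])/h$ satisfies
$\int r_h^2\le h^{-1}R\otimes R(|x-x'|\le h)$. By Fatou's lemma, almost
surely some subsequence of $(r_{1/n})$ is bounded in $L^2$. Any weak limit
point of this subsequence is a density of $R$.
\end{proof}

The second lemma says that the clocks never force a node to freeze.

\begin{lemma}\label{lem:infty}
Almost surely, $Q(\{\infty\})>0$.
\end{lemma}

\begin{proof}
Let $Z_\nu$ be the smallest point of the support of $Q_\nu$. For
$a\le\bar u$,
\[
\P(Z>a)\le\E\bigl[Q((a,\infty])^2\bigr]=F(a)-D_*(a).
\]
Consider pairs $a<b$ in $(\mathbb Q\cap[0,\bar u])\cup\{\bar u\}$, and call
such a pair good if $\theta:=g_b'(F(a)-D_*(a))<1$. Count the lines
$\nu_0,\dots,\nu_n$ starting at a given node such that, for every $j<n$, we
have $\xi_{\nu_j}\le b$ and every child of $\nu_j$ other than $\nu_{j+1}$
has $Z>a$. The subtrees which branch off a line are disjoint, so the
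expected number of these lines is at most $\theta^n$. Thus, almost surely,
there is no infinite line of this kind for any good pair and any starting
node. Since $g_{t_c}'(1)\le1$, there is also no infinite line with all its
clocks at most $t_c$.

Call $\nu$ sure if $Q_\nu(\{\infty\})=0$. In that case, given the marks, we
have $\xi_\nu<Y_\nu=X_\nu<\infty$ almost surely. By conditional independence
some child of $\nu$ is sure, and
\[
\xi_\nu\le Z_\nu=\min_{i\le k_\nu}Z_{\nu i}\le\bar u .
\]
If the root is sure, we obtain an infinite line $(\nu_j)$ of sure nodes.
Along this line $Z_{\nu_j}$ is non-decreasing and has a limit $z\le\bar u$.
All the clocks on the line are at most $z$, so $z>t_c$. By Corollary
\ref{cor:star} we have $D_*(z)>0$, whence $g_z'(F(z)-D_*(z))<1$. By
continuity there is a good pair with $a<z\le b$. For all large $j$, we have
$\xi_{\nu_j}\le b$ and every child of $\nu_j$ has $Z>a$. We have seen that
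this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first take $s=0$. The conditional law is then $Q$, and the variance bound
is Corollary \ref{cor:star}.

\emph{Step 1: $Q$ is absolutely continuous with respect to $\mu$.} Fix
$t_0\in(t_c,\bar u)$. Let $R$ be the image under $1-F$ of the restriction of
$Q$ to $(t_0,\bar u]$. For $r\in(t_0,\bar u]$, let $r^h$ be the largest
$t\le\bar u$ with $F(t)\ge F(r)-h$. Using the three parts of Proposition
\ref{prop:delay} for $\Lambda_*$, we get
\[
\E\bigl[R\otimes R(|x-x'|\le h)\bigr]
=2\int_{t_0}^{\bar u}\bigl(\pi_r(r)-\pi_r(r^h)\bigr)\mu(dr)
\le\frac{2h}{\kappa(1-F(t_0))}\cdot
\]
By Lemma \ref{lem:L2}, $R$ is absolutely continuous. The union of the
nondegenerate closed intervals on which $F$ is constant is $\mu$-null, hence
almost surely $Q$-null. Off this set, $1-F$ is injective and carries $\mu$
to Lebesgue measure. Letting $t_0\downarrow t_c$ proves the claim.

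\emph{Step 2: the density is positive after $A$.} Let $q_\nu(t)$ be a
jointly measurable version of $dQ_\nu/d\mu$, given by the same function of
the marks in the subtree of $\nu$ for every $\nu$. For $\mu$-almost every
$t\le\bar u$ we have $\E[q(t)]=1$ and, by \eqref{eq:rec}, almost surely
\[
q_\nu(t)=\ind_{\{\xi_\nu\le t\}}\sum_{i\le k_\nu}q_{\nu i}(t)
\prod_{j\le k_\nu,\ j\ne i}Q_{\nu j}((t,\infty]).
\]
Fix such a $t$. The products are positive by Lemma \ref{lem:infty}. So
$q(t)=0$ implies that $q_\nu(t)=0$ for every $\nu\in\G(t)$. Let $N_n$ be the
size of generation $n$ of $\G(t)$, and let $\beta=\P(q(t)=0)<1$.
Conditioning on the marks of the generations before $n$, we find
\[
\P\bigl(q(t)=0,\ \#\G(t)=\infty\bigr)\le\E\bigl[\beta^{N_n};\,N_n\ge1\bigr].
\]
The right side tends to $0$, because the Galton-Watson process $(N_n)$ tends
to $0$ or to infinity. By Fubini's theorem, almost surely $q(t)>0$ for
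$\mu$-almost every $t\in(A,\bar u]$. Finally $X\ge A$ by definition, and
$Q(\{\infty\})>0$. This proves the theorem for $s=0$.

\emph{Step 3: general $s$.} If $\nu$ is alive at time $s$, then $\nu$ and
all its children have values larger than $s$. If $X_\nu>s$ and $\nu$ is not
alive, then $X_\nu=\infty$. Condition on $X>s$. The root is then alive, with
$j\ge1$ children and a clock in $dr$, with probability
\[
\P(k=j,\ \xi\in dr)\,F(s)^{j-1}.
\]
Given this event, its $j$ subtrees, with their marks and values, are
independent copies of the whole process conditioned on $X>s$. By induction
on the generations we obtain three facts.
\begin{itemize}
\item With the clocks of its inner nodes, $\G^s$ is a marked Galton-Watson
tree, for which $g'_t(x)$ is replaced by $g_t'(F(s)x)$. It satisfies
\eqref{eq:H}, because $F(s)>F(\bar u)$. Its function $F$ is
$F(t\vee s)/F(s)$.
\item The values $X_\nu$, $\nu\in\G^s$, form a recursive tree process on
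this tree, and the tail of their law is $F(t\vee s)/F(s)$. So they are the
freezing times of the recursive frozen percolation on $\G^s$.
\item Given the marked tree $\G^s$ and these values, the subtrees of the
original process rooted at the leaves of $\G^s$ are i.i.d.\ with a fixed
law.
\end{itemize}
On $\{X>s\}$, the $\sigma$-field $\F_s$ is generated by the marked tree
$\G^s$ and by functions of these last subtrees. So conditioning $X$ on
$\F_s$ amounts to conditioning it on the marked tree $\G^s$. We apply the
case $s=0$ to this tree. This gives the first assertion, since $A_s\ge s$ by
the finiteness of $C(s)$. Multiplying the variance bound by $\P(X>s)=F(s)$
gives the second.
\end{proof}

\begin{corollary}\label{cor:norule}
There is no frozen percolation in which every $X_\nu$ is a fixed measurable
function of the marks in the subtree of $\nu$.
\end{corollary}

\begin{proof}
Such a process would be recursive and endogenous. This contradicts
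Proposition \ref{prop:exist} and Theorem \ref{thm:main}.
\end{proof}

We now pass to unoriented trees. Consider a tree whose root has finitely
many children, the subtrees of which are i.i.d.\ super-critical
Galton-Watson trees. The edges carry independent uniform clocks on $[0,1]$.
In \emph{bond frozen percolation}, an edge opens when its clock rings,
unless one of its endpoints already belongs to an infinite open cluster.

The construction of \cite{Al00} goes as follows. Attach the clock of each
edge to the endpoint farther from the root, and take the recursive frozen
percolation in each subtree of the root. For an edge $xy$ directed away from
the root, put $X_{xy}=X_y$. The rule
\[
Y_{xy}=\min_{z\sim y,\ z\ne x}X_{yz},\qquad
X_{xy}=\begin{cases}Y_{xy}&\text{if }Y_{xy}>\xi_{xy},\\
\infty&\text{otherwise,}\end{cases}
\]
holds on these edges, and defines by induction the values on the edges
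directed towards the root. Set $\tau(x)=\min_{y\sim x}X_{xy}$. The edge
$\{x,y\}$ opens, at time $\xi_{xy}$, if and only if
$\xi_{xy}<\tau(x)\wedge\tau(y)$.

\begin{corollary}\label{cor:bond}
Almost surely, $\tau(x)$ is the time at which $x$ joins an infinite open
cluster, so this process is a bond frozen percolation. Let $A$ be the
ascension time of the root for ordinary bond percolation. Given the tree and
the clocks, the law of $\tau(\emptyset)$ is equivalent to the sum of
Lebesgue measure on $[A,1]$ and a Dirac mass at $\infty$.
\end{corollary}

\begin{proof}
We have $\tau(x)=X_{xy}\wedge Y_{yx}$ and $X_{xy}>\xi_{xy}$. So $\{x,y\}$
opens if and only if $\xi_{xy}<Y_{xy}\wedge Y_{yx}$, and in that case
$\tau(x)=\tau(y)$. If $\tau(x)<\infty$, then by following directed edges of
minimal value we get an infinite open path from $x$ with clocks smaller than
$\tau(x)$. Conversely, suppose that an infinite path from $x$ is open at
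time $t$. From some vertex $z$ on, it is directed away from the root, and it
is open in the oriented model. Hence $\tau(x)=\tau(z)\le t$.

Let $g$ be the offspring generating function. On $(t_c,1)$ we have
$t\,g'(F(t))=1$, so $F$ is continuously differentiable there, with $F'<0$.
Thus $\mu$ is equivalent to Lebesgue measure on $[t_c,1]$. Given the tree
and the clocks, $\tau(\emptyset)=\min_iX_i$ is a minimum of independent
variables whose laws are described by Theorem \ref{thm:main}. Each of them
has an atom at $\infty$, and $A$ is the minimum of their ascension times.
The result follows.
\end{proof}

\begin{example}(Regular trees)\\
For the tree of degree $d\ge3$, the root has $d$ children and $k=d-1$. Then
$t_c=1/(d-1)$ and $F(t)=((d-1)t)^{-1/(d-2)}$ on $[t_c,1]$. By Corollary
\ref{cor:bond}, Aldous' process is not a function of its clocks for any $d$.
The case $d=3$ is the main result of \cite{RST21}.
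\end{example}

\begin{example}(Poisson weighted infinite tree)\\
Here the clocks of the edges from a vertex to its children form a Poisson
process of rate one on $(0,\infty)$. Up to any time $\bar u>1$, the root
sees a Galton-Watson tree with Poisson offspring distribution of mean
$\bar u$ and with uniform clocks on $[0,\bar u]$. So Corollary
\ref{cor:bond} applies on every bounded time interval. One finds
$\P(\tau(\emptyset)>t)=1/t$ for $t\ge1$.
\end{example}

\begin{example}(Pruning at nodes, continued)\\
In Example \ref{ex:ADH}, given the whole pruning process, the law of $X$ is
equivalent to the sum of Lebesgue measure on $[A,\bar u]$ and a Dirac mass
at $\infty$. The lower bound in \eqref{eq:intro2} is $\kappa(1/s-1/t)$ for
$1\le s\le t\le\bar u$.
\end{example}

\section{The Stationary Forest Fire}\label{sec:fire}

\subsection{The process}

Each node now has infinitely many children. The edges to its children arrive
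at the times of a Poisson process of rate one on $\R$. A node burns when one
of the children currently joined to it burns, and it then loses all its
current edges to its children. There is no lightning, so the fires come from
infinity. This is the oriented form of the model of \cite{Cr18}.

At a node $\nu$ we measure time from the arrival of the edge to its parent,
and at the root we measure it from time $0$. The mark of $\nu$ is the
sequence $(r_i)$ of the arrival times of the edges to its children. These
marks are i.i.d.\ Poisson processes. Let $X_\nu$ be the first positive
burning time of $\nu$. The child $\nu i$ gives an interval
$(r_i,r_i+X_{\nu i}]$, and the set $B$ of burning times of $\nu$ is
determined by
\begin{equation}\label{eq:B}
y\in B\iff\text{for some }i,\quad y=r_i+X_{\nu i}\ \text{ and }\
B\cap(r_i,y)=\varnothing .
\end{equation}
The recursion is $X_\nu=\min B\cap(0,\infty)$.

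Suppose that the inputs are i.i.d.\ and positive, with finite mean. The
right ends of the intervals form a Poisson process of rate one. A given
point is covered by no interval with positive probability, so by ergodicity
there are such points arbitrarily far to the left. Starting from these
points, \eqref{eq:B} determines $B$ by induction. The set $B$ is stationary,
and $B\cap(-\infty,a]$ depends only on the intervals whose right end is at
most $a$.

In this section $\mu$ is the law on $(0,\infty)$ whose tail and density are
\[
G(a)=1-\tanh(a/2),\qquad f(a)=\frac{1}{2\cosh^2(a/2)}\cdot
\]
This is the steady state law of \cite{Cr18}. We have $f=G-G^2/2$, and hence
\begin{equation}\label{eq:eigen}
\int_0^\infty f(a)\,G(a\vee b)\,da=f(b).
\end{equation}
We also have $G(a+h)\ge e^{-h}G(a)$ and $f(a+h)\ge e^{-h}f(a)$ for $h\ge0$.

\begin{lemma}
The law $\mu$ is invariant for this recursion.
\end{lemma}

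\begin{proof}
Let $H$ be the tail of the output when the inputs have law $\mu$. Add an
interval $(r,a]$ of length $b$, with $a>0$. Its right end is the output if
and only if the other intervals produce no burning time in $(r\wedge0,a)$.
This window has length $a\vee b$. By Mecke's formula
\cite[Theorem 4.1]{LP17} and stationarity,
\[
-H'(a)=\int_0^\infty f(b)H(a\vee b)\,db .
\]
Differentiating gives $H''=-(1-G)H'$. So $H'$ is proportional to $f$, and
$H=G$.
\end{proof}

The \emph{stationary forest fire} is the recursive tree process with law
$\mu$.

\begin{theorem}\label{thm:fire}
In the stationary forest fire, the conditional law of $X$ given all the edge
arrival times is almost surely absolutely continuous. In particular, the
process is not endogenous.
\end{theorem}

\subsection{The delay between the two copies}

We take $\Lambda^0=\mu\otimes\mu$. Let $\eps\in[0,1)$, let $\Lambda\in\CC$
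solve \eqref{eq:fix}, and let $(X,X')$ have law $\Lambda$. For $h\ge0$ we
define densities $m_h\le f$ and $n\le f$ by
\[
m_h(a)\,da=\P(X\in da,\ X'>a+h),\qquad n(a)\,da=\P(X=X'\in da).
\]
Let $S(a,a')=\T\Lambda((a,\infty)\times(a',\infty))$ be the joint tail of
the outputs, and set
\begin{gather*}
\Delta(a)=G(a)-(1-\eps)S(a,a)=\eps G(a)+(1-\eps)D_{\T\Lambda}(a),\\
w(b)=\int_0^\infty f(a)\,\Delta(a\vee b)\,da .
\end{gather*}
Note that $D_\Lambda\le\Delta\le D_\Lambda+\eps$. Integrals without limits
are taken over $(0,\infty)$.

\begin{proposition}\label{prop:fire}
We have $\int wn=0$. For every $h\ge0$,
\begin{gather}
m_h(a)\ge(1-\eps)\int S\bigl(a\vee b,(a\vee b)+h\bigr)\,m_h(b)\,db
\quad\text{for a.e. }a,\label{eq:lower}\\
\int w\,m_h+h\int f\,m_h\ge e^{-h}\int w\,m_0 .\label{eq:firedelay}
\end{gather}
\end{proposition}

\begin{proof}
Each child now gives an interval with one left end and two right ends, one
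for each copy. Let $B$ and $B'$ be the two sets of burning times. We apply
Mecke's formula to the interval which produces the first output. So we add
an interval with left end $r$ and lengths $(b,b')$, and we set $a=r+b$ and
$\ell=a\vee b$. The first output is $a$ when
$B\cap(r\wedge0,a)=\varnothing$. The second output exceeds $a+h$ in two
disjoint cases.

In the first case, $B'$ misses $(r\wedge0,a+h]$. By \eqref{eq:B}, this holds
if and only if $b'>b+h$ and the other intervals alone produce no point of
$B'$ in that window. By stationarity, this case contributes
$\int S(\ell,\ell+h)m_h(b)\,db$ to the density at $a$.

In the second case $r<0$, and the following event occurs:
\[
E_h=\bigl\{B\text{ misses }(r,a),\quad B'\text{ meets }(r,0],\quad
B'\text{ misses }(0,a+h]\bigr\}.
\]
Let $c_h(a)$ be the contribution of this case. We claim that
$c_h\ge e^{-h}c_0$. Let $J$ be the set of the other intervals whose first
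right end exceeds $a$ and whose second right end lies in $(a,a+h]$. It is
empty with probability at least $e^{-h}$. It is independent of $E_0$, which
depends only on the intervals having some right end at most $a$. On $E_0$,
suppose that $B'$ has a point in $(a,a+h]$. Since $B'$ meets $(r,0]$, this
point comes from an interval whose left end is larger than $r$. The first
right end of that interval cannot be smaller than $a$, for it would then
belong to $B\cap(r,a)$. So almost surely the interval is in $J$. Hence
$E_0\cap\{J=\varnothing\}\subset E_h$ up to a null set, which proves the
claim.

By \eqref{eq:fix},
\[
m_h(a)=(1-\eps)\int S(\ell,\ell+h)\,m_h(b)\,db+\sigma_h(a),
\]
where $\sigma_h(a)=\eps f(a)G(a+h)+(1-\eps)c_h(a)$ satisfies
$\sigma_h\ge e^{-h}\sigma_0\ge0$. This gives \eqref{eq:lower}. We multiply
by $f(a)$, integrate, and use \eqref{eq:eigen} to obtain
\[
\iint f(a)\bigl[G(\ell)-(1-\eps)S(\ell,\ell+h)\bigr]m_h(b)\,da\,db
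=\int f\sigma_h .
\]
For $h=0$ the left side is $\int wm_0$. For general $h$ the bracket is at
most $\Delta(\ell)+G(\ell)-G(\ell+h)\le\Delta(\ell)+hG(\ell)$. Using
\eqref{eq:eigen} again, we get \eqref{eq:firedelay}.

Finally, different intervals almost surely have no right end in common. So
equal outputs come from a single interval with $b=b'$, and
$n(a)=(1-\eps)\int S(\ell,\ell)n(b)\,db$. The same integration gives
$\int wn=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fire}]
\emph{Step 1: the discrepancy does not vanish with the noise.} Let $\eps>0$
and $\Lambda=\Lambda_\eps$. We show that $\sup\Delta$ is at least a positive
absolute constant. We may assume that $\sup\Delta\le G(3)/2$. Below, $c$ and
$C$ are positive absolute constants, and $C$ may change from line to line.
Set $I=\int_1^\infty f\Delta$, which is positive.

Since $w\ge\eps f$, we have $n=0$. As in \eqref{eq:half}, it follows that
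$\int_0^am_0\ge(1-G(a))/2$. Keeping only the range $b\le a$ in the
definition of $w$, we get
\begin{equation}\label{eq:f1}
\int w\,m_0\ge\int f(a)\Delta(a)\,\frac{1-G(a)}2\,da\ge cI .
\end{equation}

Next, $D_{\T\Lambda}(a)$ is the probability that $B$ meets $(0,a]$ and $B'$
does not. By stationarity it is subadditive in $a$. For $y\in[3,6]$ we
average the bound
$D_{\T\Lambda}(y)\le D_{\T\Lambda}(x)+D_{\T\Lambda}(y-x)$ over $x\in[1,2]$,
and find $D_{\T\Lambda}(y)\le2\int_1^5D_{\T\Lambda}$. Every $a\ge3$ is an
integer multiple of such a $y$, and $\eps G(a)\le\int_1^2\Delta$. So for
$a\ge3$ we have $\Delta(a)\le CaI$, and therefore $w(a)\le CaI$. We can thus
fix an absolute constant $M\ge3$ with $\int_M^\infty wf\le cI/(2e)$. On
$(0,M]$ we have $w\le\eta f$, where $\eta=\sup\Delta/f(M)$. Recall that
$m_h\le f$. From \eqref{eq:firedelay} and \eqref{eq:f1} we deduce
\begin{equation}\label{eq:f2}
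(\eta+h)\int f\,m_h\ge\frac{cI}{2e},\qquad 0\le h\le1 .
\end{equation}

On the other hand, since $f(a)\le e f(a+h)$ for $h\le1$,
\[
\int_0^1\!dh\int_1^\infty\! f\,m_h
=\E\Bigl[f(X)\ind_{\{X\ge1\}}\int_0^1\ind_{\{X'>X+h\}}\,dh\Bigr]
\le e\int_1^\infty fD_\Lambda\le eI .
\]
For $a\in[1,2]$ and $h\le1$ we have
$(1-\eps)S(a,a+h)\ge G(3)-\Delta(3)\ge G(3)/2$. So \eqref{eq:lower} gives
$\int_0^1fm_h\le C\int_1^2fm_h$. Altogether, $\int_0^1dh\int fm_h\le CI$.
Comparing with \eqref{eq:f2} and dividing by $I$, we obtain
$\log(1+1/\eta)\le C$. This is the required bound on $\sup\Delta$.

The functions $D_{\Lambda_\eps}$ are equicontinuous by \eqref{eq:lip}, and
they are bounded by $G$. So they converge uniformly along any sequence
$\eps\to0$ for which $\Lambda_\eps$ converges. Since
$D_{\Lambda_\eps}\ge\Delta-\eps$, the limit is not identically zero. By
Lemma \ref{lem:noise}, neither is $D_*$.

\emph{Step 2: absolute continuity.} We now take $\eps=0$ and
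$\Lambda=\Lambda_*$, so that $\Delta=D_*$. For $a\le a'$,
\[
S(a,a')\ge\E\bigl[Q((a',\infty))^2\bigr]\ge G(a')^2>0 .
\]
By Step 1 there is $h_0>0$ with $\int m_{h_0}>0$. By \eqref{eq:lower},
$m_{h_0}$ is then positive almost everywhere. Hence
$D_*(a)\ge\int_{(a-h_0)\vee0}^am_{h_0}>0$ for all $a>0$, and the continuous
function $w$ is positive. Proposition \ref{prop:fire} gives $n=0$ and
\[
\int w\,(m_0-m_h)\le h\int fm_h+(1-e^{-h})\int wm_0\le2h .
\]
So $\P(X\in K,\ X\le X'\le X+h)=O(h)$ for every compact
$K\subset(0,\infty)$. By symmetry, Lemma \ref{lem:L2} applies to the
restriction of $Q$ to $K$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

Set
\[
J(z)=\int_0^z(1+d'(x))\,d(x)\,dx=\int_0^zd(x)\,dx+\frac{d(z)^2}2\cdot
\]
The function $J$ is non-decreasing, and it is positive on $(0,m]$. Since $d$
is $1$-Lipschitz and $d(0)=0$, we have $\int_0^zd\ge d(z)^2/2$, and hence
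$d\le\sqrt J$. Integrating \eqref{eq:key} and exchanging the integrals gives
\begin{equation}\label{eq:log}
J(z)\ge\int_0^zd(x)\,dx\ge\frac12\int_0^z
\log\Bigl(1+\frac{z-x}{d(x)}\Bigr)J'(x)\,dx .
\end{equation}

Let $R=e^8$ and $z^-=z-R\sqrt{J(z)}$. For $0<x\le z^-$ we have
$d(x)\le\sqrt{J(z)}$, so the logarithm in \eqref{eq:log} is at least $8$.
Therefore
\[
J(z^-)\le J(z)/4\qquad\text{whenever }z^->0 .
\]

Suppose that $z_*=z-2R\sqrt{J(z)}$ is positive for some $z\in(0,m]$. Set
$z_0=z$ and $z_{n+1}=z_n^-$. By induction,
\[
z_n\ge z-2R\,(1-2^{-n})\sqrt{J(z)}>z_*\qquad\text{and}\qquad
J(z_n)\le4^{-n}J(z).
\]
Then $J(z_*)=0$, which is impossible. Hence $J(z)\ge z^2/(4R^2)$ for all
$z\in(0,m]$.

Finally, $d(x)\le x$, so the denominator $d(x)+z-x$ in \eqref{eq:key} is at
most $z$. This gives
\[
d(z)\ge\frac{J(z)}{2z}\ge\frac{z}{8R^2}=\kappa z ,
\]
and the lemma is proved.\qed

\end{document}
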